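\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dup}{\overline{\mathrm d}}
\newcommand{\dlo}{\underline{\mathrm d}}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Counting visits and multiple recurrence]
{Counting visits, frequent universality and multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator on a complex Banach space and let $(\lambda_n)$ be
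scalars with $|\lambda_n|/|\lambda_{n+\tau}|\to1$ for some $\tau$. Costakis and
Parissis proved that frequent universality of $(\lambda_nT^n)$ forces $T$ to be
topologically multiply recurrent. We deduce this by a single count from
Szemer\'edi's theorem in its original form, $r_\ell(N)=o(N)$. In a separate
section we show that this one input cannot be avoided: by an elementary
construction, the case $\lambda_n=1$ already implies Szemer\'edi's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Costakis and Parissis on multiple
recurrence of linear operators, and determines how much combinatorics a proof
of it must contain. We start with notation. By an operator we mean a bounded
linear map $T$ of a separable, infinite dimensional, complex Banach space $X$
into itself. We write $B(y,\epsilon)$ for an open ball in $X$, $\mathbb T$ for
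the unit circle and $\N$ for $\{1,2,\ldots\}$. Intervals consist of integers,
and a progression is an arithmetic progression with positive step. The
densities $\dlo(F)$ and $\dup(F)$ of $F\subset\N$ are the lower and upper limits
of $|F\cap[1,N]|/N$. Finally, $r_\ell(N)$ is the largest size of a subset of
$[1,N]$ containing no progression with $\ell$ terms.

The two notions to be compared come from linear dynamics \cite{BaGr,BG} and
from topological dynamics \cite{Fur}, respectively.

\begin{definition}
A sequence of operators $(T_n)_{n\in\N}$ is \emph{frequently universal} if some
$x\in X$ satisfies $\dlo(\{n:T_nx\in U\})>0$ for all non-empty open
$U\subset X$. When this holds for $T_n=T^n$, the operator $T$ is
\emph{frequently hypercyclic}.
\end{definition}

\begin{definition}
An operator $T$ is \emph{topologically multiply recurrent} if, whenever
$U\subset X$ is non-empty and open and $m\in\N$, the set
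$U\cap T^{-k}U\cap\cdots\cap T^{-mk}U$ is non-empty for at least one $k\in\N$.
\end{definition}

The result we reprove is the main theorem of \cite{CP}.

\begin{theorem}[Costakis and Parissis]\label{t.main}
Let $\tau\in\N$ and let the complex numbers $\lambda_n$ satisfy
\begin{equation}\label{e.ratio}
\lim_{n\to\infty}\frac{|\lambda_n|}{|\lambda_{n+\tau}|}=1 .
\end{equation}
Every operator $T$ for which $(\lambda_nT^n)_{n\in\N}$ is frequently universal
is topologically multiply recurrent.
\end{theorem}

The proof in \cite{CP} has three stages. A rotation lemma reduces the problem
to positive $\lambda_n$. A refinement of Szemer\'edi's theorem, quoted from its
ergodic proofs, supplies infinitely many progressions with one common step.
An error estimate along a remote progression then removes the scalars.
Puig \cite{Puig} generalized the theorem by the same scheme, with a theorem of
Bergelson and McCutcheon at the second stage. The simplest earlier treatment
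that we know of is due to Cardeccia and Muro \cite[Remark 5.8]{CM}. It keeps the
infinitely many progressions with a common step, and it is written for
$\lambda_{n+\tau}/\lambda_n\to1$, so that the rotation lemma is still needed to
reach \eqref{e.ratio}.

We argue in the opposite direction and never select a progression. If multiple
recurrence fails, then some open set is visited rarely by \emph{all} orbits
of $T$. A bound valid for all orbits is unaffected by constant scalars, and on a
remote interval the sequence $\lambda_nT^nx$ follows, up to rotations, only
$\tau$ orbits. Adding up their visits proves the theorem. The reduction to
positive scalars shrinks to one finite cover of a circle, and the refinement of
Szemer\'edi's theorem is not needed at all.

The only result we quote in the proof is Szemer\'edi's original theorem,
$r_\ell(N)=o(N)$, on which the earlier proofs also depend. One might hope that
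linearity makes it dispensable. The next statement, which we prove without
Szemer\'edi's theorem, shows that it does not.

\begin{proposition}\label{p.sharp}
For every $m\geq4$ there are a space $X$, an operator $T$ on $X$ which is not
topologically multiply recurrent, and a vector $x\in X$ such that
\[
\liminf_{N\to\infty}\frac{|\{n\in[1,N]:T^nx\in U\}|}{r_{m+1}(N)}>0
\]
for every non-empty open set $U\subset X$.
\end{proposition}

Indeed, Theorem \ref{t.main} with $\lambda_n=1$ says that this $T$ is not
frequently hypercyclic, and therefore $\liminf_N r_{m+1}(N)/N=0$. Cutting
$[1,M]$ into intervals of length at most $N$ gives
\begin{equation}\label{e.sub}
r_\ell(M)\leq\lceil M/N\rceil\,r_\ell(N),
\end{equation}
so the lower limit is a limit. Since $r_\ell(N)$ is non-decreasing in $\ell$,
this is Szemer\'edi's theorem. Thus every proof of Theorem \ref{t.main} yields
a proof of Szemer\'edi's theorem.

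Section \ref{s.ack} lists the ideas we have borrowed. The whole proof of Theorem
\ref{t.main} is in paragraph \ref{ss.proof}. Section \ref{s.sharp}, on which
that proof does not depend, is devoted to Proposition \ref{p.sharp}, and
Section \ref{s.questions} raises a question about it.

\section{Acknowledgments}\label{s.ack}

Two ingredients of our proof come from \cite{CP}: a progression of visits to
$U$ produces a multiple return to $U$ \cite[Proposition 3.6]{CP}, and
compactness of $\mathbb T$ controls the arguments of the scalars
\cite[Lemma 3.7]{CP}. In Section \ref{s.sharp} we norm the polynomials so that
chosen monomials approximate chosen polynomials. This method goes back to Read
\cite{Read}. Combining it with linear functionals that obstruct a dynamical
property is an idea from the work of De la Rosa and Read \cite{DR} and of Bayart
and Matheron. The closest relative of Proposition \ref{p.sharp} known to us is
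in \cite{BM09}, where sequences of Sidon type give operators that are not weakly
mixing and have an orbit visiting every open set often.

\section{Counting visits and multiple recurrence}\label{s.main}

\subsection{Szemer\'edi's theorem}
We use the statement proved in \cite{Sz}; see \cite{Lim} for a recent short
proof.

\begin{theorem}[Szemer\'edi]\label{t.sz}
For every $\ell\geq2$ we have $r_\ell(N)/N\to0$ as $N\to\infty$.
\end{theorem}

\subsection{A weaker hypothesis}
Costakis and Parissis obtain their conclusion from the following consequence of
frequent universality \cite[Theorem 3.8]{CP}, and we work in the same
generality.

\begin{definition}
A sequence of operators $(T_n)_{n\in\N}$ has \emph{property $\mathcal A$} if to
each non-empty open $V\subset X$ there corresponds some $x\in X$ with
$\dup(\{n:T_nx\in V\})>0$.
\end{definition}

\subsection{From property $\mathcal A$ to multiple recurrence}\label{ss.proof}
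The next statement contains Theorem \ref{t.main}.

\begin{theorem}\label{t.A}
If \eqref{e.ratio} holds and $(\lambda_nT^n)_{n\in\N}$ has property
$\mathcal A$, then $T$ is topologically multiply recurrent.
\end{theorem}

\begin{proof}
Suppose that $U$ is non-empty and open and that, for some $m$, the set
$U\cap T^{-k}U\cap\cdots\cap T^{-mk}U$ is empty for all $k\in\N$. No orbit
$(T^nv)_n$ can visit $U$ at times $n,n+k,\ldots,n+mk$, because $T^nv$ would lie
in this set. So every orbit visits $U$ at most $r_{m+1}(N)$ times in any $N$
consecutive steps.

Fix $y\in U$ and cover the compact set $\mathbb Ty$ by a finite union
$W\eqdef\gamma_1U\cup\cdots\cup\gamma_qU$ with $\gamma_i\in\mathbb T$. Since
$T^nv\in\gamma_iU$ means $T^n(\gamma_i^{-1}v)\in U$, every orbit visits $W$ at
most $q\,r_{m+1}(N)$ times in any $N$ consecutive steps. As $W$ is open and
contains the compact set $\mathbb Ty$, there is $\epsilon>0$ such that
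\[
\mu B(y,\epsilon)\subset W\qquad\text{whenever }\bigl||\mu|-1\bigr|<\epsilon .
\]

Take any $x\in X$ and put $F\eqdef\{n:\lambda_nT^nx\in B(y,\epsilon)\}$. Fix
$N$. Given $n\in F\cap[a,a+N)$, let $b\in[a,a+\tau)$ be congruent to $n$ modulo
$\tau$. Then $|\lambda_b/\lambda_n|$ is a product of fewer than $N$ ratios
$|\lambda_t|/|\lambda_{t+\tau}|$ with $t\in[a,a+N)$. For all large $a$ it is
therefore within $\epsilon$ of $1$, and
\[
T^n(\lambda_bx)=\frac{\lambda_b}{\lambda_n}\,\lambda_nT^nx\in W .
\]
There are only $\tau$ choices of $b$, so
\begin{equation}\label{e.count}
|F\cap[a,a+N)|\leq\tau q\,r_{m+1}(N)\qquad\text{for all large }a .
\end{equation}
Hence $\dup(F)\leq\tau q\,r_{m+1}(N)/N$ for every $N$, and $\dup(F)=0$ by
Theorem \ref{t.sz}. Since $x$ was arbitrary, property $\mathcal A$ fails for
$V=B(y,\epsilon)$.
\end{proof}

\begin{remark}
Estimate \eqref{e.count} shows that $F$ even has upper Banach density zero. Thus
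upper density may be replaced by upper Banach density in property $\mathcal A$,
an extension due to Puig \cite{Puig}.
\end{remark}

\begin{remark}
In Theorem \ref{t.A} it is enough that \eqref{e.ratio} hold along a set $D$ of
density one. Split $\N$ into consecutive intervals of length $N$. Those not
contained in $D$ cover a set of density zero, and \eqref{e.count} holds for all
but finitely many of the others.

This conflicts with \cite[Example 3.13]{CP}, which needs to be corrected. There
$S$ is the backward shift on $l^2(\N)$, the sequence $\lambda_n$ is constant on
each interval $[2^{k-1},2^k)$, and $(\lambda_nS^n)$ is asserted to be frequently
universal. Suppose that $\lambda_nS^nx$ and $\lambda_{n'}S^{n'}x$ both lie in
$B(e_1,1/2)$, with $n<n'$ in one such interval. Then
$|\lambda_nx_{n'+1}|<1/2$ and $|\lambda_nx_{n'+1}-1|<1/2$, which is impossible.
So the visits to this ball have density zero for every $x$.
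\end{remark}

\section{Progression-free sets and dense orbits}\label{s.sharp}

Here we prove Proposition \ref{p.sharp}. Fix $m\geq4$ and write $r=r_{m+1}$. We
first choose the times at which the orbit will be prescribed, then define the
operator, and finally exhibit linear relations that prevent multiple recurrence.

\subsection{The visiting times}
For integers $p\geq1$ and $s\geq2p$ let
\[
I_{s,p}\eqdef4^s+[4^{s-p},2\cdot4^{s-p}),\qquad
N_{s,p}\eqdef\Bigl\lfloor\frac{4^{s-p}}{4p}\Bigr\rfloor\geq1 .
\]
The intervals $I_{s,p}\subset[4^s,2\cdot4^s)$ are pairwise disjoint; call their
union $J$. Choose $E_{s,p}\subset[0,N_{s,p})$ with $r(N_{s,p})$ elements and no
progression of $m+1$ terms, and set
\[
A_{s,p}\eqdef4^s+4^{s-p}+2pE_{s,p},\qquad A_p\eqdef\bigcup_{s\geq2p}A_{s,p}.
\]
We call the intervals $[a,a+p)$ with $a\in A_{s,p}$ \emph{blocks}. They are
pairwise disjoint, and each lies in the left half of its $I_{s,p}$. Let
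$\Omega\subset J$ be the union of all blocks. Define a weight on the integers
$n\geq0$ by
\[
w(n)\eqdef p^2\quad\text{if }n\in I_{s,p},\qquad
w(n)\eqdef n+1\quad\text{if }n\notin J .
\]
Note that $w(n)\leq n+1$ for all $n$, and that $w(0)=1$.

\begin{lemma}\label{l.times}
Let $n\geq0$, $k\geq1$ and $L=\{n,n+k,\ldots,n+mk\}$.
\begin{itemize}
\item[(i)] If $L\subset\Omega$, then $L$ lies in a single block.
\item[(ii)] If $L\not\subset\Omega$, there is a positive
$\nu\in L\setminus\Omega$ such that $w\leq(m+1)w(\nu)$ on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that a progression in $J$ with at least four terms lies in a
single $I_{s,p}$. Two elements $u<v$ of
$H\eqdef\bigcup_{t\geq0}[4^t,2\cdot4^t)$ belong to the same interval of this
union exactly when $v<2u$. So if $u,u+d,u+2d,u+3d,\ldots$ is a progression in
$H$, all terms after the first lie in one interval. Then $u+3d<2(u+d)$, that is
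$d<u$, and the first term lies there too. Applied to a progression in
$J\subset H$, this determines $s$. Applied again after subtracting $4^s$, it
determines $p$.

(i) Now $L$ lies in one $I_{s,p}$, so $n+jk=4^s+4^{s-p}+2pe_j+i_j$ with
$e_j\in E_{s,p}$ and $0\leq i_j<p$. For $0<j<m$,
\[
2p\,|e_{j+1}-2e_j+e_{j-1}|=|i_{j+1}-2i_j+i_{j-1}|<2p .
\]
Thus $e_0,\ldots,e_m$ are equally spaced. By the choice of $E_{s,p}$ they are
all equal.

(ii) If $L\subset J$, then $w$ is constant on $L$ and any
$\nu\in L\setminus\Omega$ will do. Otherwise let $\nu\eqdef\max(L\setminus J)$.
We claim that $\nu\geq k$. This is clear unless $\nu=n$. In that case the other
$m\geq4$ terms lie in $J$, hence in one $I_{s,p}$, so $n+3k<2(n+k)$ and $k<n$.
Consequently $w\leq n+mk+1\leq(m+1)(\nu+1)=(m+1)w(\nu)$ on $L$.
\end{proof}

\subsection{The operator}
Let $\kappa\eqdef1/(4m(m+1))$. List the polynomials whose coefficients have
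rational real and imaginary parts as $P_1,P_2,\ldots$, each one occurring
infinitely often. After inserting enough zeros in the list, we may assume that
$P_p$ has degree at most $p$ and that the moduli of its coefficients sum to at
most $\kappa p$.

Let $Y$ be the Banach space of linear functionals $g$ on $\mathbb C[z]$ for which
$\|g\|_w\eqdef\sup_{n\geq0}|g(z^n)|/w(n)$ is finite. Since $w(n)\leq n+1$,
\begin{equation}\label{e.P}
|g(z^iP_p)|\leq\kappa p\,(i+p+1)\,\|g\|_w\qquad(i\geq0).
\end{equation}
Let $G$ consist of those $g\in Y$ with $\|g\|_w\leq1$ and
\[
g(z^{a+i})=g(z^iP_p)\qquad(p\geq1,\ a\in A_p,\ 0\leq i<p).
\]
The formula
\[
\|R\|\eqdef\sup_{g\in G}\ \sup_{i\geq0}\ 2^{-i}|g(z^iR)|
\]
defines a finite seminorm on $\mathbb C[z]$ with $\|zR\|\leq2\|R\|$. Let $X$ be
the separable Banach space obtained by factoring out its kernel and completing.
Let $T$ be the operator induced by multiplication by $z$, and let $x$ be the
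class of $1$. Every $g\in G$ induces a functional of norm at most $1$ on $X$.

We check that the orbit of $x$ behaves as claimed. Let $a\in A_{s,p}$ and
$g\in G$. The number $g(z^i(z^a-P_p))$ vanishes for $i<p$, so let $i\geq p$. If
$a+i\in I_{s,p}$, then $w(a+i)=p^2\leq i^2$. If not, then
$i\geq4^{s-p}/2\geq2^{s-1}$, whence $w(a+i)\leq2\cdot4^s+i\leq9i^2$. Moreover
$|g(z^iP_p)|\leq i^2$ by \eqref{e.P}. Therefore
\[
\sup_{a\in A_p}\|T^ax-P_p\|\leq\sup_{i\geq p}10\,i^22^{-i}\longrightarrow0
\qquad(p\to\infty).
\]
The $P_p$ are dense in $X$ and each is repeated infinitely often. So for every
non-empty open $U$ there is $p$ such that $T^ax\in U$ for all $a\in A_p$.

Given a large $N$, choose $s\geq2p$ with $2\cdot4^s\leq N<8\cdot4^s$. Then
$A_{s,p}\subset[1,N]$, and $N\leq64p4^pN_{s,p}$ because
$N_{s,p}\geq4^{s-p}/(8p)$. By \eqref{e.sub},
\begin{equation}\label{e.lower}
|\{n\in[1,N]:T^nx\in U\}|\geq r(N_{s,p})\geq\frac{r(N)}{64p4^p}.
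\end{equation}

\subsection{Failure of multiple recurrence}

\begin{lemma}\label{l.relation}
For every $k\in\N$ there are $g_0,\ldots,g_m\in G$ such that
\[
\sum_{j=0}^mg_j(x)=1\qquad\text{and}\qquad
\sum_{j=0}^mg_j(T^{jk}u)=0\quad\text{for all }u\in X .
\]
\end{lemma}

\begin{proof}
For $n\geq0$ put $L_n\eqdef\{n,n+k,\ldots,n+mk\}$. When
$L_n\not\subset\Omega$, let $n+j(n)k$ be a term $\nu$ given by
Lemma \ref{l.times}(ii). Equip $Y^{m+1}$ with the maximum norm, and define
$\Phi(g_0,\ldots,g_m)=(g_0',\ldots,g_m')$ by the rules
\begin{align*}
\text{(a)}\quad&g_j'(z^{a+i})\eqdef g_j(z^iP_p)
 &&(0\leq j\leq m,\ a\in A_p,\ 0\leq i<p),\\
\text{(b)}\quad&g_{j(n)}'(z^{n+j(n)k})\eqdef-\sum_{j:\,n+jk\in\Omega}g_j'(z^{n+jk})
 &&(L_n\not\subset\Omega),\\
\text{(c)}\quad&g_m'(1)\eqdef1,
\end{align*}
all remaining values on monomials being zero. The rules do not overlap. They
concern exponents in $\Omega$, positive exponents outside $\Omega$, and the
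exponent $0$, respectively, and in (b) the index and the exponent determine $n$.

Suppose that $(g_0,\ldots,g_m)$ has norm $\rho$. By \eqref{e.P}, the value in (a)
has modulus at most $2\kappa p^2\rho=2\kappa\rho\,w(a+i)$. The sum in (b) has at
most $m$ terms, so by Lemma \ref{l.times}(ii) its modulus is at most
\[
2\kappa m(m+1)\rho\,w(n+j(n)k)=\tfrac12\rho\,w(n+j(n)k).
\]
Hence $\Phi$ is affine, its linear part has norm at most $1/2$, and it maps the
closed unit ball of $Y^{m+1}$ into itself. Let $(g_0,\ldots,g_m)$ be its fixed
point in that ball. By (a) each $g_j$ belongs to $G$, and by (c) we have
$\sum_jg_j(1)=1$.

Put $h(R)\eqdef\sum_jg_j(z^{jk}R)$. We show by induction on $n$ that $h(z^n)=0$.
If $L_n\not\subset\Omega$, as happens for $n=0$, this is rule (b), because the
summands not appearing in that rule are zero. If $L_n\subset\Omega$, then
Lemma \ref{l.times}(i) gives $n=a+i$ with $a\in A_p$ and $0\leq i\leq i+mk<p$.
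By (a) we have $h(z^n)=h(z^iP_p)$, and this vanishes since $z^iP_p$ has degree
less than $2p<n$. So $h=0$ on the polynomials, and the lemma follows by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sharp}]
For all $k\in\N$ and $u\in X$, Lemma \ref{l.relation} gives
\[
1=\sum_{j=0}^mg_j(x-T^{jk}u)\leq\sum_{j=0}^m\|x-T^{jk}u\| .
\]
So $u,T^ku,\ldots,T^{mk}u$ never all belong to $B(x,1/(m+1))$, and $T$ is not
topologically multiply recurrent. The required lower bound is \eqref{e.lower}.
Finally, $X$ is non-zero and carries an operator with a dense orbit, so it is
infinite dimensional; see \cite[Chapter 1]{BM}.
\end{proof}

\section{A further question}\label{s.questions}

The space in Proposition \ref{p.sharp} is built for the purpose, which leaves
room for a softer argument under geometric assumptions on $X$.

\begin{question}
Can $X$ be taken to be a Hilbert space in Proposition \ref{p.sharp}? If not,
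does Theorem \ref{t.main} for Hilbert space operators have an elementary proof
that avoids Szemer\'edi's theorem?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaGr}
F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BM}
F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators},
Cambridge Tracts in Mathematics, vol. 179, Cambridge University Press, 2009.

\bibitem{BM09}
F. Bayart and \'E. Matheron, \emph{(Non-)weakly mixing operators and
hypercyclicity sets}, Ann. Inst. Fourier \textbf{59} (2009), 1--35.

\bibitem{BG}
A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and
vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404.

\bibitem{CM}
R. Cardeccia and S. Muro, \emph{Multiple recurrence and hypercyclicity},
Math. Scand. \textbf{128} (2022). Numbering as in arXiv:2104.15033.

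\bibitem{CP}
G. Costakis and I. Parissis, \emph{Szemer\'edi's theorem, frequent
hypercyclicity and multiple recurrence}, Math. Scand. \textbf{110} (2012),
251--272. Numbering as in arXiv:1008.4017.

\bibitem{DR}
M. De la Rosa and C. Read, \emph{A hypercyclic operator whose direct sum
$T\oplus T$ is not hypercyclic}, J. Operator Theory \textbf{61} (2009), 369--380.

\bibitem{Fur}
H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number
theory}, Princeton University Press, 1981.

\bibitem{Lim}
Z. L. Lim, \emph{A short proof of Szemer\'edi's theorem via communication
complexity}, preprint, arXiv:2612.44363.

\bibitem{Puig}
Y. Puig, \emph{Linear dynamics and recurrence properties defined via essential
idempotents of $\beta\N$}, Ergodic Theory Dynam. Systems \textbf{38} (2018),
285--300; arXiv:1411.7729.

\bibitem{Read}
C. J. Read, \emph{The invariant subspace problem for a class of Banach spaces,
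2: hypercyclic operators}, Israel J. Math. \textbf{63} (1988), 1--40.

\bibitem{Sz}
E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in
arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}
\end{document}
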